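\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\stau}{\tilde\tau_1}
\newcommand{\snu}{\tilde\nu_R}
\newcommand{\tN}{\tau_{\rm NLSP}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\s}{\,{\rm s}}

\title{A lifetime bound that closes the stau window\\ for sneutrino dark matter in an extension of the CMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the CMSSM is extended by Dirac neutrino masses (the $\tilde\nu$CMSSM), a right-handed sneutrino can be the dark matter and the stau a long-lived next-to-lightest superparticle. A scan of this model found a viable region extending beyond the present LHC limit $m_{\stau}>615\GeV$. We replace the scan by an analytic bound. At leading order in the renormalisation group evolution, with hierarchical neutrino masses and $5\le\tan\beta\le40$, the stau lifetime exceeds $17\s\times(m_{\stau}/{\rm TeV})$ for all $m_0$, $m_{1/2}$, $A_0$ and sneutrino masses. The coefficient becomes $42\s$ under the usual charge-breaking condition, and $225\s$ if the sneutrino mass is also universal. The derivation includes a top-Yukawa term in the running of $A_\nu$ that is absent from the formula used so far. With the standard thermal stau abundance, and the published nucleosynthesis limits rescaled to the 2026 helium measurement, the bound excludes the whole region left open by the LHC, even if sneutrinos are only a fraction of the dark matter. A more conservative estimate of the helium production leaves a window below about $0.9\TeV$, in mild tension with the data.
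\end{abstract}

\section{Introduction}

Neutrino oscillations call for an extension of the constrained minimal supersymmetric standard model (CMSSM). The smallest one adds three right-handed neutrino superfields with Dirac masses. Asaka, Ishiwata and Moroi pointed out that a right-handed sneutrino $\snu$ can then be the lightest superparticle and a dark matter (DM) candidate~\cite{AIM1,AIM2}. Its Yukawa coupling is of order $10^{-13}$, so the next-to-lightest superparticle (NLSP) is long-lived. A stau NLSP leaves charged tracks at the LHC~\cite{GMR} and decays during big bang nucleosynthesis (BBN).

The viability of this scenario has been examined several times. Ref.~\cite{AIM2} took $m_{\snu}=m_0$, $\tan\beta=10$ and $A_0=0$ or $-3m_0$. It found that BBN forbids stau decays from supplying all of the DM if the neutrino masses are hierarchical. Ref.~\cite{IKKM} computed the light-element abundances for freely chosen low-energy parameters. It excluded lifetimes above about $100\s$, and found too much $^4$He for $m_{\stau}\gtrsim500\GeV$ and lifetimes near $10\s$. Banerjee, B\'elanger, Mukhopadhyaya and Serpico~\cite{BBMS} scanned the $\tilde\nu$CMSSM over
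\begin{equation}
m_0,\,m_{1/2}<2.5\TeV,\qquad |A_0|<3\TeV,\qquad 5<\tan\beta<40,
\label{box}
\end{equation}
with a free sneutrino mass. They found allowed regions for both degenerate and hierarchical neutrinos, with $m_{1/2}$ reaching the edge of the scan, and an LHC reach of $600\GeV$ in the stau mass. Later work moved to the phenomenological MSSM, where $A_\nu$ is free and the lifetime can be of order one second~\cite{BBGM}.

ATLAS has now passed that reach~\cite{ATLAS}, and the error on the primordial helium abundance has shrunk by a factor of three~\cite{LBT}. These data do not by themselves decide the fate of the model. A heavy stau escapes the helium limit if it decays early enough, or if the sneutrino is so heavy that little energy is released. A finite scan cannot rule out either possibility, because the decay rate grows with $A_0$.

Compared with these studies, the new ingredient here is a lower bound on the lifetime that needs no limits on the dimensionful input parameters. Its origin is simple. The decay amplitude is proportional to $y_\tau A_0$, but the same product drives the left- and right-handed slepton masses apart, which suppresses the amplitude. The rate therefore has a maximum. This maximum is small enough to remove both ways around the helium limit.

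Section~\ref{model} describes the model and the constraints, and section~\ref{bbn} the BBN limits. We derive the bound and its consequences in section~\ref{results}, discuss the LHC in section~\ref{lhc}, and conclude in section~\ref{concl}. Our numbers come from evaluating the displayed formulae; no scan or simulation is used.

\section{Model and constraints}\label{model}

The superpotential contains $y_\nu\hat H_u\hat L\hat\nu_R^c$, and the corresponding soft trilinear coupling $A_\nu$ equals $A_0$ at the unification scale $M_G$. Parameters are real, and $\mu$ may have either sign. We write $m=m_{\stau}$, $m_N=m_{\snu}$, $M=m_{1/2}$ and $v=174\GeV$. The third-generation slepton soft masses are $m_L$ and $m_E$. Corrections of order $v^2$ to the squared masses are neglected.

The stau decays through $\stau\to\snu W$, with width~\cite{AIM2,IKKM}
\begin{equation}
\Gamma=\frac{\bar m_\nu^2\,X^2\sin^2\theta}{16\pi v^2}\,
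\frac{\kappa^3m^3}{(m_L^2-m_N^2)^2},\qquad
X=A_\nu-\mu\cot\beta,\qquad \kappa=\frac{2p_W}{m}.
\label{width}
\end{equation}
Here $p_W$ is the momentum of the $W$, so that $\kappa\le1-m_N^2/m^2$. The left-handed admixture of the stau is fixed by
\begin{equation}
\tan2\theta=\frac{2|\delta|}{m_L^2-m_E^2},\qquad
\delta=y_\tau v\,(A_\tau\cos\beta-\mu\sin\beta).
\label{mixing}
\end{equation}
The sum over three degenerate sneutrinos gives $\bar m_\nu^2=\sum_i|U_{\tau i}|^2m_i^2$. Making two of them heavier can only reduce $\Gamma$.

Since $|U_{\tau3}|^2\simeq1/2$, oscillation data~\cite{NuFit} imply $\bar m_\nu^2\lesssim1.5\times10^{-3}\,{\rm eV}^2+m_{\rm lightest}^2$ for either mass ordering. The last term is negligible under the $\Lambda$CDM limit $\sum m_i<0.064$~eV. With evolving dark energy the limit is about $0.16$~eV~\cite{DESI}, which gives $\bar m_\nu^2<4\times10^{-3}\,{\rm eV}^2$. We adopt $\bar m_\nu^2=1.5\times10^{-3}\,{\rm eV}^2$; all lifetimes scale as $1/\bar m_\nu^2$. In terms of a dimensionless amplitude $\mathcal A$,
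\begin{equation}
\Gamma=\frac{\bar m_\nu^2\,\mathcal A^2}{16\pi m},\qquad
\tN=\frac{22.06\s}{\mathcal A^2}\,\frac{m}{\rm TeV}.
\label{tau}
\end{equation}

We next need the low-energy parameters. We use the one-loop renormalisation group (RG) equations~\cite{Martin}, keeping $y_t$ to all orders and $y_b,y_\tau$ to lowest non-vanishing order. This is what ``leading order'' means below. The method of solution is that of Ref.~\cite{IL}, and we repeat it in order to extend it to $A_\nu$.

Let $t=\ln(M_G/Q)/8\pi^2$ and $z_i=(1+b_ig_0^2t)^{-1}$, with $b_i=(33/5,1,-3)$. Then $g_i^2=g_0^2z_i$ and $M_i=Mz_i$. For each Yukawa coupling define
\begin{equation}
G_f=\sum_ik^f_ig_i^2,\qquad h_f=tG_f,\qquad
E_f=\prod_iz_i^{-k_i^f/b_i},\qquad F_f=\int_0^tE_f\,dt',
\end{equation}
where $k^t=(\frac{13}{15},3,\frac{16}3)$, $k^\tau=(\frac95,3,0)$ and $k^\nu=(\frac35,3,0)$. Let $\Sigma_f$ be the sum of the squared soft masses of the three fields in that coupling, and set
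\begin{equation}
B_f=\int_0^ty_f^2A_f\,dt',\qquad I_f=\int_0^ty_f^2(\Sigma_f+A_f^2)\,dt'.
\end{equation}
With a prime for $d/dt$, the top sector obeys
\begin{equation}
(y_t^2)'=y_t^2(G_t-6y_t^2),\quad A_t=A_0-h_tM-6B_t,\quad
\Sigma_t=3m_0^2+(th_t)'M^2-6I_t.
\end{equation}
At leading order the tau sector obeys the same equations without the terms carrying the factor 6. For $Z=1+6y_t^2(0)F_t$ we have $y_t^2=y_t^2(0)E_t/Z$ and
\begin{align}
(ZB_t)'&=y_t^2(0)E_t\,(A_0-h_tM),\nonumber\\
\big[Z(I_t+6B_t^2)\big]'&=y_t^2(0)E_t\big[3m_0^2+(th_t)'M^2+(A_0-h_tM)^2\big].
\end{align}
These can be integrated using $(tE)'=E(1+h)$ and $(tEh)'=E[h^2+(th)']$. The result is
\begin{align}
6B_t&=\rho\,(A_0-\xi_tM),\nonumber\\
6I_t&=\rho\,\big[3m_0^2+(1-\rho)(A_0-\xi_tM)^2+\eta_tM^2\big],\label{solution}\\
I_\tau&=\phi\,y_\tau^2\,\big[3m_0^2+(A_0-\xi_\tau M)^2+\eta_\tau M^2\big],\nonumber
\end{align}
where $\rho=6y_t^2F_t/E_t$, $\phi=F_\tau/E_\tau$, $\xi_f=tE_f/F_f-1$ and $\eta_f=(1+\xi_f)h_f-\xi_f^2$. The soft masses are
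\begin{align}
m_L^2&=m_0^2+c_LM^2-I_\tau,& m_E^2&=m_0^2+c_EM^2-2I_\tau,& m_{H_d}^2&=m_L^2-3I_b,\nonumber\\
m_U^2&=m_0^2+c_UM^2-2I_t,& m_{H_u}^2&=m_0^2+c_LM^2-3I_t.
\label{masses}
\end{align}
Here $m_U$ is the right-handed stop mass, and $c=\sum_i2C_i(1-z_i^2)/b_i$ for a field with Casimirs $C_i$. We need only the sign of $I_b$. It is a positive quadratic form like $I_\tau$, up to a top-Yukawa correction that is too small to change this sign.

We take $g_0^2=0.48$ and $t=0.37$. This gives $g_i^2=(0.221,0.408,1.03)$, appropriate to $Q\simeq2.5\TeV$, where $y_t\simeq0.81$. The resulting coefficients are listed in Table~\ref{coeffs}.

\begin{table}[ht]
\centering
\begin{tabular}{|cccccc|}
\hline
$z_1^2$&$c_L$&$c_E$&$c_U$&$\rho$&$\phi$\\
0.212&0.454&0.143&3.247&0.60&0.271\\
\hline
$h_\tau,\ h_\nu$&$h_t$&$\xi_t$&$\eta_t$&$\xi_\tau$&$\eta_\tau$\\
0.600,\ 0.502&2.551&1.436&4.151&0.364&0.685\\
\hline
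\end{tabular}
\caption{Coefficients of the RG solution.}\label{coeffs}
\end{table}

The neutrino coupling involves $H_u$, so its running depends on the top Yukawa coupling:
\begin{equation}
A_\nu=A_0-h_\nu M-3B_t=0.70\,A_0-0.07\,M.
\label{Anu}
\end{equation}
The expression $A_\nu=A_0-0.59M$ given in Refs.~\cite{AIM2,BBMS} is what the gauge terms alone yield at $Q=m_Z$. For benchmarks 1, 2 and 4 of Ref.~\cite{BBMS}, it overestimates the width by a factor between 2.8 and 3.6.

We impose the following conditions.
\begin{itemize}
\item The stau is the lightest MSSM superparticle, so $m\le M_1$ and $m\le m_U$.
\item As in Ref.~\cite{BBMS}, $5\le\tan\beta\le40$. As in Ref.~\cite{AIM2}, the decay to a charged Higgs boson is taken to be closed.
\item ATLAS excludes a detector-stable, mostly right-handed stau below $615\GeV$, using direct pair production alone~\cite{ATLAS}. We consider masses from this limit up to a few TeV.
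\item The thermal history is standard, and the ratio of the stau number density to the entropy density is
\begin{equation}
Y=c_Y\times10^{-12}\,\frac{m}{\rm TeV}.
\label{yield}
\end{equation}
For a mostly right-handed stau $c_Y\simeq0.7$~\cite{FIY,IKKM}, while Ref.~\cite{AIM2} found $c_Y=1.2$--$1.3$ in the present model. We use the smaller value.
\end{itemize}
We do not impose the Higgs mass, flavour data or the DM abundance. They could only remove further points.

\section{Bounds from Big Bang Nucleosynthesis}\label{bbn}

The standard limits are expressed through $\mathcal E=B_{\rm had}E_{\rm vis}Y$, where $B_{\rm had}=2/3$ and $E_{\rm vis}=(m_W^2+p_W^2)^{1/2}$. Eqs.~(25) and (27) of Ref.~\cite{AIM2} give fits to the results of Ref.~\cite{KKM}. The late-decay limit, set by deuterium at the shorter lifetimes, is
\begin{equation}
\mathcal E<10^{4.8}\,(\tN/{\rm s})^{-6.6}\GeV\qquad(40\s<\tN<400\s).
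\label{deut}
\end{equation}
For longer lifetimes, up to $10^{12}\s$, it stays below $10^{-12.1}\GeV$. The helium limit is $\mathcal E<10^{-9.6}(\tN/{\rm s})^{-0.17}\GeV$ for $2.5\s<\tN<3\times10^3\s$. In addition, catalysed production of $^6$Li excludes thermal staus with $\tN\gtrsim5\times10^3\s$~\cite{CBBN}.

We update the helium limit by the procedure of Ref.~\cite{BBMS}. That work associates the helium curve with a tolerated excess $\Delta Y_p=0.0066$. It also takes the excess to be linear in the number of decays, following Ref.~\cite{Jedamzik}. The measured abundance is now $Y_p=0.2458\pm0.0013$, and the standard prediction is $0.2467\pm0.0002$~\cite{LBT}. The tolerated excess at $2\sigma$ is thus $0.0017$, and the limit becomes
\begin{equation}
\mathcal E\,(\tN/{\rm s})^{0.17}<6.5\times10^{-11}\GeV.
\label{helium}
\end{equation}
We leave Eq.~(\ref{deut}) unchanged, although the deuterium data have also improved.

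The use of $E_{\rm vis}$ in Eq.~(\ref{helium}) is conventional, but the number of hadrons from a $W$ does not grow with its boost. As a cross-check we therefore make a separate estimate that counts only the injected nucleons, a mechanism described in Refs.~\cite{RS,Bianco}. A hadronic $W$ decay yields $0.92\pm0.14$ protons plus antiprotons~\cite{PDG}. If neutrons are equally frequent, each stau gives $0.31$ neutrons and $0.62$ antinucleons. An antinucleon annihilates on a background neutron with probability about $1/6$, so the net gain is $0.21$ neutrons. We discard those injected before $3\s$, when weak interactions are still active, and let the rest decay until helium forms at $250\s$. With a baryon-to-entropy ratio of $8.7\times10^{-11}$,
\begin{equation}
\Delta Y_p\simeq4.8\times10^{9}\,S\,Y,\qquad
S=\int_{3\s}^{250\s}\frac{dt}{\tN}\,e^{-t/\tN}\,e^{-(250\s-t)/878\s}.
\label{count}
\end{equation}
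For $10\s<\tN<100\s$, $S$ lies between $0.57$ and $0.76$. This estimate omits mesons, and it is weaker than both Eq.~(\ref{helium}) and the dedicated calculation of Ref.~\cite{IKKM}.

Finally, Refs.~\cite{IKKM,BBGM} summarise the deuterium constraint as $\tN<100\s$. We shall also give the results that follow from this criterion alone, since they do not depend on helium or on the precise value of $c_Y$.

\section{Results}\label{results}

Our main result is the leading-order inequality
\begin{equation}
\tN\ \ge\ \frac{\tau_0}{\Phi(\kappa)}\,\frac{m}{\rm TeV},\qquad
\Phi(\kappa)=\frac{\kappa^3}{(0.59+0.41\kappa)^2}\le1.
\label{main}
\end{equation}
We obtain it in three cases:
\begin{enumerate}
\item[(a)] $\tau_0=17\s$ with no restriction on $m_0$, $m_{1/2}$, $A_0$ or $m_N$;
\item[(b)] $\tau_0=42\s$ if the charge-breaking condition $A_\tau^2\le3(m_L^2+m_E^2+m_{H_d}^2+\mu^2)$~\cite{CCB} holds at the scale $Q$;
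\item[(c)] $\tau_0=79\s$ if $|A_0|\le3\TeV$, as in Eq.~(\ref{box}), and $m\ge615\GeV$.
\end{enumerate}
The vacuum in the stau region is typically metastable in any case~\cite{Cerdeno}. For this reason the exclusion in section~\ref{closure} uses only case (a).

\subsection{A lower bound on the stau lifetime}\label{floor}

In this subsection and the next, soft parameters are measured in units of $M$. We set
\begin{equation}
x=m^2/M^2\le0.212,\qquad I=I_\tau/M^2\ge0,\qquad a=0.10-A_0/M.
\end{equation}
Eqs.~(\ref{solution})--(\ref{Anu}) then give $|A_\nu|=0.7|a|$, $|A_\tau|=|a+0.5|$ and
\begin{align}
D&\equiv m_L^2-m_E^2=0.311+I,& m_0^2&=x-0.143+2I,\label{D}\\
y_\tau^2&=\frac{I}{0.271\,P},& P&=(a+0.263)^2+0.685+3m_0^2,\label{P}\\
3I_t&=0.9\,m_0^2+0.12\,(a+1.335)^2+1.245.\label{It}
\end{align}
Eqs.~(\ref{D}) and (\ref{P}) contain the effect described in the introduction: $y_\tau|a|$ cannot be large unless $D$ is large too.

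Electroweak symmetry breaking requires $\mu^2=-m_{H_u}^2+(m_{H_d}^2-m_{H_u}^2)/(\tan^2\beta-1)$. Since $m_{H_d}^2-m_{H_u}^2\le3I_t$ and $\tan\beta\ge5$,
\begin{equation}
\mu^2\le\tfrac{25}{24}\,(3I_t)-m_0^2-c_L\le U,\qquad U\equiv0.125\,(a+1.335)^2+0.843.
\label{U}
\end{equation}

We now bound each factor in the width. Eq.~(\ref{mixing}) gives $\sin\theta\le|\delta|/D$. Since $x/(D+x)<0.41$, we also have
\begin{equation}
m_L^2-m_N^2\ge D+\kappa x\ge(D+x)(0.59+0.41\kappa).
\label{den}
\end{equation}
Multiplying out $X\delta$ gives
\begin{equation}
\frac{|X\delta|}{v}\le y_\tau|\mu A_\nu|
+y_\tau\cos\beta\,\big(\mu^2+|A_\nu A_\tau|+|\mu A_\tau|\cot\beta\big).
\end{equation}
In the first term we eliminate $y_\tau$ with Eq.~(\ref{P}). In the second we use $y_\tau\cos\beta=m_\tau/v=0.0103$ and $\cot\beta\le1/5$. Then $\tan\beta$ drops out, and
\begin{equation}
\mathcal A\le\sqrt{\Phi}\;\mathcal F,\qquad
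\mathcal F=\big(K_1\sqrt I+K_0\big)\,\frac{x}{D\,(D+x)},
\label{F}
\end{equation}
with
\begin{equation}
K_1=0.7|a|\sqrt{\frac{U}{0.271P}},\qquad
K_0=0.0103\Big[U+\big(0.7|a|+0.2\sqrt U\big)\,|a+0.5|\Big].
\label{K}
\end{equation}
It remains to reduce $\mathcal F$ to a function of $I$ alone.

\paragraph{Case (a).} The stop is heavier than the stau, so $m_U^2\ge m_E^2$, or $3I_t\le4.656+3I$. Inserting Eq.~(\ref{It}) and $m_0^2\ge2I-0.143$, we find
\begin{equation}
|a+1.335|\le\zeta\equiv\sqrt{29.5+10I}.
\end{equation}
The Cauchy--Schwarz inequality gives $a^2/P\le1+0.263^2/0.685=1.101$. Thus $\mathcal F$ is bounded by the function of $I$ obtained from the replacements
\begin{align}
x&\to0.212,\qquad U\to0.125\zeta^2+0.843,\qquad K_1\to1.411\sqrt U,\nonumber\\
|a|&\to\zeta+1.335,\qquad |a+0.5|\to\zeta+0.835.
\end{align}

\paragraph{Cases (b) and (c).} Both give a limit of the form $|a|\le\sigma$. In case (b), $m_{H_d}^2\le m_L^2$ turns the charge-breaking condition into $(a+0.5)^2\le3(3x+2D+U)$. The terms linear in $a$ cancel to the accuracy shown, leaving
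\begin{equation}
\sigma^2=7.72+14.4x+9.6I.
\label{sigb}
\end{equation}
In case (c), $M\ge m/z_1$ gives
\begin{equation}
\sigma=0.10+1.381\TeV/m,
\label{sigc}
\end{equation}
which is $2.35$ at $m=615\GeV$.

At fixed $m_0$, and for any $\sigma\ge1.1$, both $K_0$ and $K_1$ are largest at $a=+\sigma$. This is evident for $K_0$. For $K_1$, consider $R(a)=a^2U/P$. It increases for $a>0$, because $a^2/P$ and $U$ both do. To treat negative $a$, write for $u>0$
\[
U(\pm u)=0.125u^2+1.066\pm0.334u,\qquad P(\pm u)=u^2+0.754+3m_0^2\pm0.526u.
\]
Then $R(-u)\le R(u)$ whenever $0.334(u^2+0.754)\ge0.526(0.125u^2+1.066)$, which holds for $u\ge1.1$. For $u<1.1$,
\[
\frac{d\ln R(-u)}{du}\ge\frac2{1.1}-\frac{0.334}{0.843}-\frac1{\sqrt{0.685}}>0,
\]
so $R(-u)\le R(-1.1)\le R(1.1)$. We may therefore set $a=\sigma$.

Next we raise $x$ at fixed $I$. This cannot decrease $\sigma$. It increases $P$ through $m_0^2$, which lowers $\ln K_1$ at a rate of at most $3/(2P)<2.2$. Meanwhile $\ln[x/(D+x)]$ grows at the rate $D/[x(D+x)]>2.8$. Hence $\mathcal F$ is largest at $x=0.212$, where $3m_0^2=0.206+6I$.

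\medskip
In each case we are left with an elementary function of $I$, which falls off at least as fast as $1/I$. Its values are given in Table~\ref{Ftab}. Inserting the maxima in Eq.~(\ref{tau}) gives Eq.~(\ref{main}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccc|c|c|}
\hline
$I$&0&0.05&0.08&0.11&0.15&0.3&1&maximum&$\tau_0$\\
\hline
(a)&0.50&1.09&1.12&1.12&1.08&0.90&0.41&1.123&$17\s$\\
(b)&0.18&0.67&0.71&0.72&0.71&0.61&0.29&0.721&$42\s$\\
(c)&0.11&0.49&0.52&0.53&0.51&0.41&0.15&0.526&$79\s$\\
\hline
\end{tabular}
\caption{Upper bound on $\mathcal F$ for a free sneutrino mass. Case (c) is evaluated at $m=615\GeV$.}\label{Ftab}
\end{table}

In case (c) the bound grows faster than linearly with $m$, because $\sigma$ decreases. Table~\ref{boxtab} shows this dependence. Little is lost in the inequalities here. At $m=830\GeV$ they give $\mathcal A^2\le0.178$, while the point $\tan\beta=25$, $A_0=-3\TeV$, $m=M_1$, $\mu>0$ has $\mathcal A^2\simeq0.16$ for a light sneutrino.

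\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccc|}
\hline
$m$ [GeV]&615&700&760&830&1000\\
\hline
$\sigma$&2.35&2.07&1.92&1.76&1.48\\
maximum of $\mathcal F$&0.526&0.478&0.450&0.422&0.370\\
lower bound on $\tN$ [s]&49&67&82&102&161\\
largest $m_N$ with $\tN<100\s$ [GeV]&320&280&220&--&--\\
\hline
\end{tabular}
\caption{Bounds for $|A_0|\le3\TeV$. The last row follows from Eq.~(\ref{main}) and $m_N^2\le(1-\kappa)m^2$.}\label{boxtab}
\end{table}

\subsection{Universal sneutrino mass}\label{universal}

If $m_N=m_0$, a large $y_\tau|A_0|$ also closes the phase space, since
\[
w\equiv x-m_0^2=0.143-2I.
\]
Using $\kappa x\le w$ and $m_L^2-m_N^2=0.454-I$ in Eq.~(\ref{width}), we find
\begin{equation}
\mathcal A\le\big(K_1\sqrt I+K_0\big)\,\sqrt{\frac{w}{w+m_0^2}}\;
\frac{0.143-2I}{(0.311+I)(0.454-I)},
\label{Funi}
\end{equation}
where $I<0.072$ and we may again set $a=\sigma$.

The right-hand side is largest at $m_0=0$. In case (c) this is immediate. In case (b), Eq.~(\ref{sigb}) becomes $\sigma^2=9.78-19.2I+14.4m_0^2$. The ratios $K_{0,1}/\sigma^2$ decrease with $\sigma$, so a non-zero $m_0$ multiplies the first factor by at most $1+1.72m_0^2$. The square root is at most $(1+6.9m_0^2)^{-1/2}$. The product of the two is at most one for all $m_0^2\le0.212$.

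Table~\ref{unitab} lists the resulting function of $I$. Its maxima give
\begin{equation}
\tN\ge225\s\,\frac m{\rm TeV}\quad\text{in case (b)},\qquad
\tN\ge360\s\,\frac m{\rm TeV}\quad\text{in case (c)}.
\label{unibound}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccc|c|}
\hline
$I$&0&0.005&0.01&0.018&0.025&0.04&0.06&maximum\\
\hline
(b)&0.13&0.27&0.30&0.31&0.30&0.24&0.10&0.313\\
(c)&0.08&0.20&0.23&0.25&0.24&0.20&0.08&0.247\\
\hline
\end{tabular}
\caption{Upper bound on $\mathcal A$ for $m_N=m_0$.}\label{unitab}
\end{table}

\subsection{The remaining parameter space}\label{closure}

We now show that no point with $m\ge615\GeV$ satisfies the limits (\ref{deut}) and (\ref{helium}) together with the $^6$Li limit. We use $\tau_0=17\s$ and $c_Y\ge0.7$.

Suppose first that the two-body decay is closed, $m-m_N<m_W$. For a virtual $W$ of invariant mass $q^2$ we have $\kappa^2\le4(m_W^2-q^2)/m^2$. The factor $\kappa^3$ in the width is replaced by its Breit--Wigner average, which is at most
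\begin{equation}
\int_0^{m_W^2}\frac{dq^2}{\pi}\,\frac{m_W\Gamma_W}{(m_W^2-q^2)^2}\,
\frac{8\,(m_W^2-q^2)^{3/2}}{m^3}=\frac{16\,m_W^2\Gamma_W}{\pi m^3}<3\times10^{-4}.
\end{equation}
Eq.~(\ref{main}) then gives $\tN>10^4\s$, which is excluded by $^6$Li.

If the two-body decay is open, then $E_{\rm vis}\ge m_W$ and $\mathcal E\ge2.3\times10^{-11}\GeV$. The late-decay limit requires $\tN<220\s$, while Eq.~(\ref{main}) gives $\tN>10\s$. The helium limit therefore applies. A heavier sneutrino lowers $E_{\rm vis}$, but it also lengthens the lifetime. To combine the two effects we use the weighted arithmetic--geometric mean inequality twice:
\begin{equation}
0.59+0.41\kappa\ge0.852\,\kappa^{0.15},\qquad
E_{\rm vis}\ge1.41\,m_W^{0.541}\,p_W^{0.459}.
\end{equation}
The first gives $\Phi\le1.38\,\kappa^{2.7}$. Since $2.7\times0.17=0.459$ and $p_W=\kappa m/2$, the dependence on the sneutrino mass cancels:
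\begin{align}
\mathcal E\Big(\frac{\tN}{\rm s}\Big)^{0.17}
&\ge\frac23\,Y\times1.41\,m_W\Big(\frac m{2m_W}\Big)^{0.459}
\Big(\frac{\tau_0}{1.38\s}\,\frac m{\rm TeV}\Big)^{0.17}\nonumber\\
&=8.5\times10^{-11}\GeV\;\frac{c_Y}{0.7}\,\Big(\frac{\tau_0}{17\s}\Big)^{0.17}
\Big(\frac m{615\GeV}\Big)^{1.63}.
\label{final}
\end{align}
This contradicts Eq.~(\ref{helium}), which completes the exclusion. The two would be compatible only for $m\lesssim525\GeV$, below the ATLAS limit.

The criterion $\tN<100\s$ gives the following results without any use of helium.
\begin{itemize}
\item For $m_N=m_0$, Eq.~(\ref{unibound}) gives $\tN\ge138\s$ in case (b) and $\tN\ge220\s$ in case (c). The fully universal model is excluded in both cases.
\item For free $m_N$ and $|A_0|\le3\TeV$, Table~\ref{boxtab} gives $m<830\GeV$ and $m_N\lesssim320\GeV$.
\end{itemize}

If Eq.~(\ref{helium}) is replaced by the conservative estimate (\ref{count}), the exclusion is still complete for $c_Y=1.2$, where $\Delta Y_p\gtrsim0.0020$. For $c_Y=0.7$ it is not. The $2\sigma$ limit is then reached between $670$ and $890\GeV$, depending on the lifetime, and lighter staus are in tension with the data at only $1.6$--$2\sigma$.

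Even on this estimate, stau decays cannot supply all the DM for $|A_0|\le3\TeV$. That would require $m_NY=4.4\times10^{-10}\GeV$, and hence $Y\gtrsim1.4\times10^{-12}$. Eq.~(\ref{count}) then gives $\Delta Y_p\gtrsim0.0048$, which puts $Y_p$ about $4\sigma$ above the measurement.

\subsection{Accuracy of the bound}\label{accuracy}

The inequalities of sections~\ref{floor} and \ref{universal} follow from the leading-order RG solution. Here we estimate the effects that this solution and Eq.~(\ref{width}) leave out.

Two-loop terms, thresholds and higher orders in $y_b,y_\tau$ can be gauged from the numerical spectra in Table~1 of Ref.~\cite{BBMS}. In Table~\ref{check} we evaluate Eq.~(\ref{width}) twice, once with the tabulated $\mu$ and slepton masses and once with their leading-order values at the same stau mass. The leading-order lifetime is longer by a factor of 1.2 to 1.4, with the largest difference at the top of the range in $\tan\beta$. We take 1.4 as the uncertainty of our bounds.

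\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|}
\hline
Benchmark of Ref.~\cite{BBMS}&1&2&4\\
\hline
$\tan\beta$&10.35&11.18&38.67\\
$\tN$ from the tabulated spectrum [s]&140&56&190\\
$\tN$ at leading order [s]&180&68&270\\
\hline
\end{tabular}
\caption{Lifetimes for $m_N=0$ and $\kappa=1$. Both rows use Eq.~(\ref{Anu}). Benchmark 3 is omitted because its printed $A_0$ is not consistent with its $\mu$.}\label{check}
\end{table}

Other decay channels are small. The stau can emit two Higgs-doublet quanta through a virtual left-handed slepton. For $m\gg m_W$ the amplitude is proportional to $(m_L^2-s_1)^{-1}-(m_L^2-s_2)^{-1}$, where $s_{1,2}$ are the squared sneutrino--boson invariant masses. The common denominator is no smaller than the two-body one, and $\int(s_1-s_2)^2ds_1ds_2\le(m^2-m_N^2)^4/12$. The ratio to the two-body width is therefore at most $m^2/(192\pi^2v^2)=(m/7.6\TeV)^2$. Higgsino exchange, which gives two leptons and a sneutrino, adds
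\begin{equation}
\Delta\mathcal A^2\lesssim\frac{\sum_im_i^2}{\bar m_\nu^2}\,
\frac{y_\tau^2\,m^4\mu^2}{48\pi^2v^2(\mu^2-m^2)^2}.
\end{equation}
For $\mu^2\gtrsim0.7M^2$ this is below $0.03\,(m/{\rm TeV})^2$ even at $\tan\beta=40$. Both corrections become relevant only at masses where Eq.~(\ref{final}) exceeds the limit by a wide margin.

Because of the exponent $0.17$, Eq.~(\ref{final}) continues to violate the helium limit unless $\tau_0$ is reduced by a factor of about five. It thus tolerates the factor 1.4 and $\bar m_\nu^2=4\times10^{-3}\,{\rm eV}^2$ at the same time. The results based on $\tN<100\s$ are more sensitive. The factor 1.4 alone would move the $830\GeV$ limit to about $950\GeV$, and would make the exclusion of the universal model marginal in case (b), though not in case (c).

The main uncertainties of the full exclusion lie in the two inputs taken from the literature. One is the normalisation of the helium limit, discussed above. The other is the stau abundance, for which Eq.~(\ref{final}) needs $c_Y>0.54$. Strong stau--Higgs couplings or a heavy-Higgs resonance can give smaller values~\cite{lowY}. For such points Eq.~(\ref{final}) should be applied with the actual $c_Y$.

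\section{Prospects at the LHC}\label{lhc}

With the standard BBN limits and stau abundance, the $\tilde\nu$CMSSM leaves no room for a stable stau in future LHC data. If one is found, it will point to a departure from our assumptions. Examples are a non-universal $A_\nu$ as in Ref.~\cite{BBGM}, a different lightest superparticle, or a diluted relic abundance.

If the helium limit is set aside, the lifetime bound still gives the searches a definite target. In the range (\ref{box}), the criterion $\tN<100\s$ leaves
\begin{equation}
615\GeV<m_{\stau}<830\GeV.
\end{equation}
Ref.~\cite{BBMS} simulated direct stau pair production at $14\TeV$ with $3000\,{\rm fb}^{-1}$, selecting tracks slower than $0.8c$. It found significances of $4.7\sigma$ at $700\GeV$ and $3.0\sigma$ at $800\GeV$. That search, which does not rely on the squark and gluino masses, is therefore sensitive to nearly the whole interval. It also covers most of the window left by the conservative helium estimate.

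\section{Summary and conclusions}\label{concl}

We have derived a lower bound on the stau lifetime in the $\tilde\nu$CMSSM and used it to determine the status of the model without a parameter scan. Our findings are as follows.
\begin{itemize}
\item The top Yukawa coupling gives $A_\nu\simeq0.70A_0-0.07m_{1/2}$. At the published benchmarks we examined, this lowers the stau width by a factor of about three.
\item At leading order, $\tN\ge17\s\,(m_{\stau}/{\rm TeV})$ for all $m_0$, $m_{1/2}$, $A_0$ and $m_{\snu}$. The charge-breaking condition raises the coefficient to $42\s$, and a universal sneutrino mass raises it further to $225\s$.
\item With the standard stau abundance and the rescaled BBN limits, no stau above the ATLAS limit is allowed, whatever fraction of the DM the sneutrinos provide.
\item With the lower of the two standard abundances and a conservative estimate of the helium production, a window below about $0.9\TeV$ survives at the $2\sigma$ level.
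\end{itemize}

The last point is the part of the question that our argument leaves open. It could be settled by a full BBN calculation for $\stau\to\snu W$, along the lines of Ref.~\cite{Bianco}. Eq.~(\ref{main}) shows that such a calculation need only cover lifetimes between ten seconds and a few minutes. Our results do not affect the neutralino-NLSP region, whose decays are mostly invisible.

\end{document}
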